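\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\d}{\,\mathrm{d}}

\title{The Dvoretzky--Kiefer--Wolfowitz--Massart inequality\\ for arbitrary nonnegative weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A weighted empirical distribution function gives masses $w_1,\dots,w_n$ to $n$ independent observations from a common law. For equal weights, Massart's inequality bounds its uniform error with optimal constants. We show that the same inequality holds for all deterministic nonnegative weights: the one-sided error exceeds $u$ with probability at most $\exp(-2u^2/\sum w_i^2)$. There is no condition on the sample size, the largest weight or the confidence level. The proof writes the tail probability as the Laplace transform of a passage time for a sum of independent increasing processes. An extremal argument limits the weights of a possible counterexample, and a monotone family of exponential tilts rules it out. As a consequence, among bridges with exchangeable increments, no negative jumps and a given quadratic variation, the Brownian bridge has the stochastically largest maximum.
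\end{abstract}

\section{Introduction}\label{sec:intro}

Weighted empirical processes arise whenever observations from a common law count unequally, as in rank tests, regression and estimation with discounting. Given weights $w_1,\dots,w_n\ge0$, not all zero, and independent uniform variables $U_1,\dots,U_n$ on $[0,1]$, the one-sided Kolmogorov--Smirnov statistic and its scale are
$$M=\sup_{0\le t\le1}\sum_{i=1}^n w_i\bigl(\ind\{U_i\le t\}-t\bigr),\qquad \sigma^2=\sum_{i=1}^n w_i^2 .$$
A bound on the tail of $M$ gives a distribution-free confidence band. Our subject is the optimal such bound.

The function $\exp(-2u^2/\sigma^2)$ is the natural candidate. It bounds the tail of the sum at each fixed $t$ \citep{Hoeffding}. It is the limit of $\p(M>u)$ when $u/\sigma$ is fixed and $\max_i w_i/\sigma\to0$. It also bounds $\p(M>u)$ when the weights are equal \citep{Massart,Reeve}. We prove that it is always a bound.

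\begin{theorem}\label{thm:main}
For all $n\ge1$, all nonnegative weights with $\sigma>0$ and all $u>0$,
\begin{equation}\label{eq:main}
\p(M>u)\le \exp(-2u^2/\sigma^2).
\end{equation}
\end{theorem}

This result connects three lines of work. The first concerns equal weights. \citet{DKW} proved the inequality with an unspecified leading constant, and \citet{BM} conjectured that the constant is one. \citet{Massart} proved this when the bound is at most $1/2$, and \citet{Reeve} removed that restriction. Both proofs use the fact that the process is determined by a count. Massart estimates the binomial terms of an exact formula, and Reeve optimizes over reverse martingales that are functions of the count. Like Reeve, we choose the exponential tilt so that no union bound is needed, but our tilts act on a different process.

The second line concerns unequal weights; see \citet{SW} for the limit theory. \citet{MZ} obtained sub-Gaussian bounds with non-optimal constants. The bounded differences inequality \citep{McDiarmid} gives $\exp\{-2(u-\E M)^2/\sigma^2\}$ for $u\ge\E M$, which exceeds \eqref{eq:main} by an unbounded factor. \citet{PX} and \citet{Pournaderi} treat the different problem of likelihood-ratio weights, which depend on the observations, and their bounds contain unspecified constants. We know of no earlier proof of \eqref{eq:main} for general weights.

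The third line is the theory of processes with exchangeable increments \citep{Takacs,Kallenberg}. We use its ballot theorem to compute the law of $M$. Apart from that theorem and Hoeffding's lemma, the proof of Theorem~\ref{thm:main} is self-contained. One step reduces, by monotonicity, to finitely many values of explicit functions, which are listed in Tables~\ref{tab:range} and~\ref{tab:cells}.

Section~\ref{sec:rep} derives the passage-time representation. Section~\ref{sec:extremal} bounds the weights of a possible counterexample. Section~\ref{sec:tilt} constructs the tilts, and Section~\ref{sec:proof} bounds their normalizing constants. Section~\ref{sec:consequences} gives two consequences and Section~\ref{sec:conclusion} concludes. The appendix proves three elementary inequalities.

\section{The tail is the Laplace transform of a passage time}\label{sec:rep}

This section replaces the supremum over $t$ by the passage time of an increasing process. Fix $u>0$ and write $T(w)=\p(M>u)$, $w_A=\sum_{i\in A}w_i$ and $W=\sum_i w_i$. Let $Z_1,\dots,Z_n$ be independent standard exponential variables. For $r>0$, set
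$$y_i(r)=(w_i-Z_i/r)_+,\qquad Y(r)=\sum_{i=1}^n y_i(r),\qquad R=\inf\{r>0:Y(r)\ge u\},$$
with $\inf\emptyset=\infty$. The variable $y_i(r)$ has an atom $e^{-rw_i}$ at zero and density $\pi_i(y)=re^{-r(w_i-y)}$ on $(0,w_i)$.

\begin{proposition}\label{prop:rep}
We have
\begin{equation}\label{eq:rep}
T(w)=\int_0^\infty ue^{-ur}\,\p(Y(r)>u)\d r=\E[e^{-uR}].
\end{equation}
\end{proposition}

\begin{proof}
The ballot theorem \citep{Takacs} states the following. If nonnegative masses with total $m\le c\ell$ are placed independently and uniformly on $[0,\ell]$, then with probability $1-m/(c\ell)$ the mass of $[0,t]$ is at most $ct$ for all $t$.

The process defining $M$ jumps upward, decreases at rate $W$ and ends at zero. On $\{M>u\}$ it therefore has a last visit to $u$. If $A$ is the set of jumps before that visit, the visit occurs at $t_A=(w_A-u)/W$. Applying the ballot theorem on $[t_A,1]$ gives the classical last-passage formula
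\begin{equation}\label{eq:takacs}
T(w)=\sum_{A:\,w_A>u}t_A^{|A|}(1-t_A)^{n-|A|}\frac{u}{W(1-t_A)}.
\end{equation}

Let $\mu$ be the law of $-Z_1/r$. By lack of memory, $y_i(r)$ has law $\delta_{w_i}*\mu+e^{-rw_i}(\delta_0-\mu)$. Expanding the convolution product gives
$$\p(Y(r)>u)=\sum_{A:\,w_A>u}e^{-r(W-w_A)}\,\mu_A\bigl([0,r(w_A-u))\bigr),$$
where $\mu_A$ is the signed measure on $[0,\infty)$ with Laplace transform $z^{n-|A|}/(1+z)^n$. With $x=Wt_A$ and $c=W(1-t_A)$, the term $A$ contributes
$$\int_0^\infty ue^{-cr}\mu_A([0,rx))\d r=\frac uc\,\frac{x^{|A|}c^{\,n-|A|}}{(x+c)^n}$$
to the integral in \eqref{eq:rep}. This is the term $A$ of \eqref{eq:takacs}. Finally, $\p(R\le r)=\p(Y(r)\ge u)=\p(Y(r)>u)$.
\end{proof}

We tilt $y_i(r)$ by a parameter $\gamma\ge0$ and use the coordinates
$$\lambda=r+\gamma,\qquad s=r/\lambda,\qquad L_i=\lambda w_i .$$
Direct integration gives
\begin{equation}\label{eq:psi}
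\psi_i:=\log\E[e^{\gamma y_i(r)}]=\log(1-s+se^{L_i})-sL_i .
\end{equation}
This is the cumulant generating function of a centred Bernoulli variable, so $\psi_i\le L_i^2/8$ by Hoeffding's lemma. Take $\lambda=4u/\sigma^2$. For $r\le\lambda$, Markov's inequality gives $e^{-ur}\p(Y(r)>u)\le e^{-2u^2/\sigma^2}$. The range $r>\lambda$ contributes at most $e^{-u\lambda}$ to \eqref{eq:rep}. Hence
\begin{equation}\label{eq:crude}
T(w)\le(1+4u^2/\sigma^2)\,e^{-2u^2/\sigma^2}.
\end{equation}
It remains to remove the first factor.

\section{A counterexample can be taken to have bounded weights}\label{sec:extremal}

An extremal counterexample cannot be improved by changing a weight, and it can hardly be improved by splitting a weight in two. These two facts bound its largest weight.

\begin{proposition}\label{prop:extremal}
If \eqref{eq:main} fails for some weights and some $u$, then it fails for positive weights satisfying
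\begin{equation}\label{eq:normal}
u=\sigma^2/2,\qquad \max_i w_i\le1.65 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $u$ and a counterexample with $n_0$ weights. Choose $a\in(0,2)$ so that $T>\Phi:=\exp(-au^2/\sigma^2)$ at this counterexample. Let $m_n$ be the supremum of $T/\Phi$ over nonzero $w\in[0,\infty)^n$. The sequence $m_n$ is nondecreasing, and it is bounded by \eqref{eq:crude}. The numbers $\eta_n=m_{n+1}/m_n-1$ are therefore summable, so $\liminf n\eta_n=0$.

The ratio $T/\Phi$ is continuous, vanishes for $W\le u$, and is at most $e^{au^2/\sigma^2}$. For $n\ge n_0$, its supremum $m_n>1$ is thus attained. Take a maximizer, discard its zero weights, and let $w_1$ be the largest weight. Put
$$t=au/\sigma^2,\qquad v=2uw_1/\sigma^2 .$$
Since $T\le1$, we have $tu\ge\log m_{n_0}>0$.

For nonempty $A$, consider the vectors $y$ that vanish off $A$ and have sum $u$. Let $\mathrm{vol}_A$ be Lebesgue measure on this set in any $|A|-1$ coordinates from $A$, or the unit mass if $|A|=1$. For $k\ge0$, define
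$$\langle k\rangle=\sum_{A\ne\emptyset}\int_0^\infty e^{-ur}\int k(y)\prod_{i\in A}\pi_i(y_i)\prod_{i\notin A}e^{-rw_i}\d\mathrm{vol}_A\d r .$$
Write $\ind_i=\ind\{y_i>0\}$. Conditioning on the other coordinates in \eqref{eq:rep} shows that the left derivative of $T$ in $w_i$ is $u\langle\ind_i\rangle$. The right derivative is the same unless $w_i=u$, in which case it is larger. At a maximizer of $T/\Phi$, both must equal $T\,\partial_i\log\Phi$. Thus $\langle\ind_i\rangle=2tw_iT/\sigma^2$. Since $\sum_iy_i=u$,
\begin{equation}\label{eq:first}
2tT=\sum_i w_i\langle\ind_i\rangle
=u\langle1\rangle+\sum_i\langle(w_i-y_i)\ind_i\rangle
\ge tvT+\sum_i\langle(w_i-y_i)\ind_i\rangle .
\end{equation}

Now split $w_i$ into two halves. This lowers $\p(y_i(r)>y)$ by $\pi_i(y)\min(y,w_i-y)$ for $0<y<w_i$. Indeed, the sum of the two new variables has density
$$\pi_i(y)\bigl\{2\cdot\ind\{y<w_i/2\}+r\min(y,w_i-y)\bigr\},$$
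which exceeds $\pi_i(y)$ by the derivative of that expression. By \eqref{eq:rep}, the split lowers $T$ by at most $u\langle(w_i-y_i)\ind_i\rangle$.

The split also multiplies $\Phi$ by at most $e^{-x_i}$, where $x_i=au^2w_i^2/(2\sigma^4)$. The new ratio is at most $m_{n+1}$, so
$$u\langle(w_i-y_i)\ind_i\rangle\ge T(1-e^{-x_i}-\eta_n).$$
We have $\sum_ix_i=tu/2$ and $x_i\le v^2/4$, and $(1-e^{-x})/x$ is decreasing. Substitution in \eqref{eq:first} yields
$$v+\frac{2(1-e^{-v^2/4})}{v^2}\le2+\frac{n\eta_n}{\log m_{n_0}} .$$
The left side exceeds $2.01$ for all $v\ge1.65$: it does so at $1.65$, its derivative is at least $1-v/8$, and it always exceeds $v$. For a suitable $n$ we therefore have $v\le1.65$. This maximizer violates \eqref{eq:main}, because $a<2$. Multiplying $u$ and all weights by $2u/\sigma^2$ leaves both sides of \eqref{eq:main} unchanged and gives \eqref{eq:normal}.
\end{proof}

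In Sections~\ref{sec:tilt} and~\ref{sec:proof} we assume \eqref{eq:normal}. The goal is then $T(w)\le e^{-u}$.

\section{A monotone family of exponential tilts}\label{sec:tilt}

The loss in \eqref{eq:crude} comes from bounding each $r$ separately. We avoid it by making the tilted laws stochastically monotone in $r$, so that the bounds for different $r$ telescope.

\subsection{A comparison lemma}

Let $\gamma\ge0$ and $\kappa_1,\dots,\kappa_n\ge0$ be continuous functions of $r>0$. Put $\Lambda_i=\psi_i+\kappa_i$ and $\Lambda=\sum_i\Lambda_i$. Define probability measures on $[0,\infty)$ by
$$Q_{i,r}(\mathrm dx)=\exp\{\gamma(w_i-x/r)_+-\Lambda_i\}\,e^{-x}\d x+(1-e^{-\kappa_i})\,\delta_0(\mathrm dx).$$

\begin{lemma}\label{lem:compare}
Suppose that $Q_{i,r'}((x,\infty))\le Q_{i,r}((x,\infty))$ for all $i$, $r<r'$ and $0\le x<rw_i$. Then
$$T(w)\le\sup_{r>0}\exp\{\Lambda(r)-u\lambda(r)\}.$$
\end{lemma}

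\begin{proof}
Let $Q_r=\bigotimes_iQ_{i,r}$ be a law for $(Z_1,\dots,Z_n)$. The event $\{R\le r\}=\{Y(r)\ge u\}$ is decreasing in the variables $\min(Z_i,rw_i)$. The hypothesis gives $Q_r(R\le r)\le Q_{r'}(R\le r)$. Hence
$$Q_{r'}(R\le r')-Q_r(R\le r)\ge Q_{r'}(r<R\le r')\ge e^{u\gamma(r')-\Lambda(r')}\,\p(r<R\le r').$$
Sum over a partition of a compact subinterval of $(0,\infty)$. The left sides add up to at most one. Refining the partition and enlarging the interval gives $\E[e^{u\gamma(R)-\Lambda(R)};R<\infty]\le1$. The claim follows from \eqref{eq:rep} and $r=\lambda-\gamma$.
\end{proof}

\subsection{The cost of monotonicity}

We describe the tilts by a curve $s\mapsto\lambda(s)$, with $r=s\lambda$. A dot denotes differentiation along the curve with respect to $\omega=\log\{s/(1-s)\}$. Write
$$\nu=\dot\lambda/\lambda,\qquad p(y)=\frac{se^y}{1-s+se^y},\qquad q=1-p,\qquad H(y)=p(y)(1+\nu y)-\nu .$$
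For fixed $x$, the quantity $\lambda q(\lambda x)$ has derivative $-\lambda(qH)(\lambda x)$ along the curve. By \eqref{eq:psi},
$$\psi_i=\int_0^{w_i}(w_i-x)\,\lambda q(\lambda x)\{\lambda-\lambda q(\lambda x)\}\d x,$$
and therefore
\begin{equation}\label{eq:psidot}
\dot\psi_i=\int_0^{L_i}(L_i-y)\{\nu q+(1-2p)qH\}\d y .
\end{equation}

For $0\le x\le rw_i$, we have $Q_{i,r}((x,\infty))=e^{-\kappa_i}\{q(L_i)+p(L_i)e^{-x/s}\}$. Differentiate its logarithm at fixed $x$ and put $\zeta=x/s$. This shows that the hypothesis of Lemma~\ref{lem:compare} holds if
\begin{equation}\label{eq:kappa}
\dot\kappa_i=\max_{0\le\zeta\le L_i}p(L_i-\zeta)\bigl\{(1-s)\zeta-q(L_i)(1+\nu L_i)(e^\zeta-1)\bigr\}.
\end{equation}
We define $\kappa_i$ by this equation, with $\kappa_i=0$ at $s=0$. The right side is nonnegative. On the curve below it is $O(s)$ as $s\to0$, so the defining integral converges.

\subsection{The choice of curve}

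For a function $k$ on $[0,\infty)$, write
$$\mathcal S[k]=\sum_i\int_0^{L_i}(L_i-y)k(y)\d y .$$
Then $\mathcal S[\lambda^{-2}]=u$, and the derivative of $\mathcal S[q^2]$ along the curve is $-2\mathcal S[q^2H]$. Since $2q^2(1-yp)=q^2+(yq^2)'$,
$$\mathcal S[q^2H]=\mathcal S[q^2p]-\frac\nu2\sum_iL_i\int_0^{L_i}q^2\d y .$$
Let $\nu_*(s,\lambda)$ be the value of $\nu$ at which this vanishes. We have $\nu_*\ge s$, because $H\ge0$ when $\nu=s$. Start from $\lambda(0)=1$ and take
$$\nu=\min\{\nu_*,\,1/(2+\omega)_+\}\quad(s\le1/2),\qquad\qquad\nu=s\quad(s\ge1/2),$$
with $1/0=\infty$. The two rules agree at $s=1/2$, and $\nu\ge s$ throughout.

The right side of $\mathrm d\lambda/\mathrm ds=\lambda\nu/\{s(1-s)\}$ is locally Lipschitz on $[0,1/2]\times(0,\infty)$. At $s=0$ we have $\mathcal S[q^2]=u$. Since $\nu\le\nu_*$,
\begin{equation}\label{eq:conserve}
\mathcal S[q^2]\le\mathcal S[\lambda^{-2}]=u\qquad(s\le1/2).
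\end{equation}
This bounds $\lambda$, so the solution exists up to $s=1/2$. After that, $\gamma=(1-s)\lambda$ is constant. Thus $r$ increases from $0$ to $\infty$ along the curve.

\section{Bounding the normalizing constants}\label{sec:proof}

We prove that
\begin{equation}\label{eq:goal}
\dot\Lambda\le u\dot\lambda\qquad(0<s<1).
\end{equation}
We first reduce the cost \eqref{eq:kappa} to a function of two variables, and then sum over the weights using \eqref{eq:conserve}.

\subsection{Three inequalities for a single weight}

For a parameter $s\in(0,1)$ and real $z$, with $p$ as above, define
$$g(z)=\frac1{1-s+se^z},\qquad b=1-g,\qquad h=p\,(1+sz)-s,\qquad\theta=1-(1+sz)g .$$
Then $\theta(0)=\theta'(0)=0$, and
\begin{equation}\label{eq:identities}
b=p(1-e^{-z}),\qquad h=(1-s)b+spz,\qquad\theta'=gh=b-p\theta,\qquad\theta''=sg+(1-2p)gh .
\end{equation}
For $L\ge0$, let
$$\Delta(s,L)=\sup_{\zeta\ge0}p(L-\zeta)\bigl\{\zeta-(1-\theta(L))(e^\zeta-1)\bigr\},\qquad\xi(s,L)=\theta(L)+\Delta(s,L).$$

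\begin{proposition}\label{prop:scalar}
The following statements hold.
\begin{enumerate}
\item[(a)] If $s=1/2$ and $N>0$, then $\xi(s,L)\le\frac14\int_0^L(L-z)(N+g^2/N)\d z$.
\item[(b)] For fixed $G>0$, the quantity $(1-s)^2\,\xi(s,G/(1-s))/s$ is nonincreasing in $s$.
\item[(c)] For each row of Table~\ref{tab:range}, if $s\in(s_1,s_2]$ and $L\le L^*$, then
$$\Delta(s,L)\le\int_0^L(L-z)(b\theta'+cb^2)\d z .$$
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app}.

\begin{table}[ht]
\centering
\caption{Constants for six ranges of $s$. Here $I(L)=\int_0^L(L-y)g(y)^2\{2-g(y)\}\d y$, with $g$ taken at $s_2$. In each row, $N_0\le1.65/\{(1-s_2)L^*\}$ and $c\le s_1\{1-1.35(1-N_0)\}/2$.}
\label{tab:range}
\begin{tabular}{cccccc}
\toprule
$(s_1,s_2]$ & $L^*$ & $I(L^*)\ge$ & $1.65^2/\{2(1-s_2)^2\}\le$ & $N_0$ & $c$\\
\midrule
$(0,0.12]$ & 2.1 & 1.897 & 1.758 & 0.892 & 0\\
$(0.12,0.20]$ & 2.4 & 2.166 & 2.127 & 0.859 & 0.048\\
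$(0.20,0.28]$ & 2.9 & 2.635 & 2.626 & 0.790 & 0.07\\
$(0.28,0.37]$ & 3.8 & 3.440 & 3.430 & 0.689 & 0.08\\
$(0.37,0.45]$ & 5.1 & 4.540 & 4.500 & 0.588 & 0.08\\
$(0.45,0.50]$ & 6.25 & 5.470 & 5.445 & 0.528 & 0.08\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Recentring at the zero of $H$}

Fix a point of the curve. The function $H$ increases to infinity and $H(0)=s-\nu\le0$, so it has a unique zero $y_0\ge0$. Put
$$s_0=p(y_0),\qquad k=1+\nu y_0,\qquad N=\frac1{\lambda(1-s_0)},\qquad\ell_i=(L_i-y_0)_+ .$$
For the rest of this section, $g,b,h,\theta$ have parameter $s_0$ and argument $z=y-y_0$. Then
$$\nu=ks_0,\qquad q(y)=(1-s_0)g,\qquad H(y)=kh,\qquad 1+\nu y=k(1+s_0z).$$

The function $q(y)(1+\nu y)$ has derivative $-qH$. On $[0,y_0]$ it therefore increases from $1-s$ to $k(1-s_0)$. If $L_i\le y_0$, equation \eqref{eq:kappa} gives $\dot\kappa_i=0$. Otherwise, replacing $1-s$ by $k(1-s_0)$ gives $\dot\kappa_i\le k(1-s_0)\Delta(s_0,\ell_i)$. Together with \eqref{eq:psidot}, we obtain
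\begin{equation}\label{eq:reduced}
\frac{\dot\Lambda}{k(1-s_0)}\le\mathcal S[\theta'']+\sum_i\Delta(s_0,\ell_i),
\qquad\qquad
\frac{u\dot\lambda}{k(1-s_0)}=\mathcal S[s_0N].
\end{equation}
For $s\le1/2$, condition \eqref{eq:conserve} reads $\mathcal S[g^2]\le\mathcal S[N^2]$, and hence
\begin{equation}\label{eq:amgm}
\tfrac12\,\mathcal S[N+g^2/N]\le\mathcal S[N].
\end{equation}
Moreover, $p(-\omega)=1/2$ and $2H(-\omega)=1-\nu(2+\omega)$. So for $s\le1/2$ there are two cases. Either $\nu=1/(2+\omega)$ and $s_0=1/2$, or $\nu=\nu_*$ and $s_0\le1/2$. In the second case, $\mathcal S[g^2h]=0$.

We also need a bound on $[0,y_0]$. There $z\le0$, $g\ge1$ and $1+s_0z>0$. Since $|z|e^z\le1-e^z$, the identities \eqref{eq:identities} and the definition of $h$ give
\begin{equation}\label{eq:left}
0\le-h\le\min(g-1,\,s_0)\qquad(0\le y\le y_0).
\end{equation}
For $z\ge0$, they give $h\ge b\ge0$.

\begin{lemma}\label{lem:range}
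Suppose that $s\le1/2$ and $\nu=\nu_*$, and take the row of Table~\ref{tab:range} containing $s_0$. Then $\max_iL_i\le L^*$ and $N\ge N_0$.
\end{lemma}

\begin{proof}
For $z\le0$, the bound \eqref{eq:left} gives $g^2(1+h)\ge g^2\max(2-g,1/2)\ge1$. For $z\ge0$, we have $g^2(1+h)\ge g^2(2-g)$. The last expression decreases in both $z$ and $s_0$. Therefore
$$N^2\sum_iL_i^2/2\ge\mathcal S[g^2]=\mathcal S[g^2(1+h)]\ge\sum_iI(L_i).$$
The function $I$ increases and $I(L)/L^2$ decreases. With $L=\max_iL_i$, it follows from \eqref{eq:normal} and the table that
$$2I(L)\le N^2L^2\le\frac{1.65^2}{(1-s_2)^2}\le2I(L^*).$$
Thus $L\le L^*$ and $N^2\ge2I(L^*)/(L^*)^2\ge N_0^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We check \eqref{eq:goal} on each part of the curve.

\medskip\noindent\emph{Case 1: $s\le1/2$ and $s_0=1/2$.}
For $z\le0$, we have $(1-2p)h\le0$, so $\theta''\le g/2\le(N+g^2/N)/4$. The range $z\ge0$ contributes $\sum_i\theta(\ell_i)$ to $\mathcal S[\theta'']$. Proposition~\ref{prop:scalar}(a) and \eqref{eq:amgm} give
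$$\mathcal S[\theta'']+\sum_i\Delta(s_0,\ell_i)\le\tfrac14\,\mathcal S[N+g^2/N]\le\mathcal S[s_0N].$$
By \eqref{eq:reduced}, this proves \eqref{eq:goal}.

\medskip\noindent\emph{Case 2: $s\ge1/2$.}
Here $y_0=0$, $\gamma$ is constant and $\dot\lambda=s\gamma/(1-s)$. By \eqref{eq:reduced},
$$\frac{\dot\Lambda}{\dot\lambda}\le\sum_i\frac{(1-s)^2}{s\gamma}\,\xi\Bigl(s,\frac{\gamma w_i}{1-s}\Bigr).$$
Case~1 shows that the right side is at most $u$ at $s=1/2$. It is nonincreasing in $s$ by Proposition~\ref{prop:scalar}(b).

\medskip\noindent\emph{Case 3: $s\le1/2$ and $\nu=\nu_*$.}
Put $\varepsilon=(1-N)_+$ and
$$\Theta=b\theta'+s_0\Bigl\{\frac{(g-N)^2}{2N}+2\varepsilon g^2h\Bigr\}.$$
By \eqref{eq:identities},
$$\theta''+\Theta=\frac{s_0}2\Bigl(N+\frac{g^2}N\Bigr)+(1-2s_0+2s_0\varepsilon)g^2h .$$
Since $\mathcal S[g^2h]=0$, inequality \eqref{eq:amgm} gives $\mathcal S[\theta'']+\mathcal S[\Theta]\le\mathcal S[s_0N]$. It is therefore enough to prove that $\sum_i\Delta(s_0,\ell_i)\le\mathcal S[\Theta]$.

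We claim that $\Theta\ge0$ for $z\le0$. This is clear if $N\ge1$, since $b\theta'=bgh\ge0$. If $N<1$, then $s_0\le1/2$ gives
$$\frac\Theta{s_0}\ge\frac{(g-N)^2}{2N}-2g|h|(1-Ng).$$
This is nonnegative if $Ng\ge1$. Otherwise, use \eqref{eq:left} and $(g-N)^2\ge4\varepsilon(g-1)$ to bound it below by
$$\frac{2(g-1)}N\{\varepsilon-Ng(1-Ng)\}.$$
This is nonnegative because $Ng(1-Ng)\le1-Ng\le\varepsilon$.

Now let $z\ge0$. If $N\le1$, then $h\ge b$ and $1/N\ge1+\varepsilon$ give
$$\frac{(g-N)^2}{2N}+2\varepsilon g^2h\ge\frac{b^2}2-\frac\varepsilon2(7b^2-2b-4b^3)\ge\frac{b^2}2(1-1.35\,\varepsilon),$$
where we used $2b+4b^3\ge4\sqrt2\,b^2$. The final bound also holds for $N>1$, because $(N-g)^2/N$ increases in $N\ge g$. By Lemma~\ref{lem:range}, we obtain $\Theta\ge b\theta'+cb^2$ for $z\ge0$, and $\ell_i\le L^*$ for all $i$. Proposition~\ref{prop:scalar}(c) now gives $\sum_i\Delta(s_0,\ell_i)\le\mathcal S[\Theta]$.

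\medskip
This proves \eqref{eq:goal}. Since $\Lambda=0$ and $\lambda=1$ at $s=0$, we have $\Lambda-u\lambda\le-u$ along the curve. Lemma~\ref{lem:compare} gives $T(w)\le e^{-u}$ whenever \eqref{eq:normal} holds. By Proposition~\ref{prop:extremal}, there is no counterexample to \eqref{eq:main}.\qed

\section{Confidence bands and exchangeable bridges}\label{sec:consequences}

The first consequence is Massart's inequality with $n$ replaced by the effective sample size $1/\sum_iw_i^2$.

\begin{corollary}\label{cor:band}
Let $X_1,\dots,X_n$ be independent with distribution function $F$. Let $w_i\ge0$ sum to one, and put $\widehat F_w(x)=\sum_iw_i\ind\{X_i\le x\}$. For all $u>0$,
$$\p\Bigl(\sup_x|\widehat F_w(x)-F(x)|>u\Bigr)\le2\exp\Bigl(-\frac{2u^2}{\sum_iw_i^2}\Bigr).$$
Each one-sided bound holds without the leading factor $2$.
\end{corollary}

\begin{proof}
Write $X_i=F^{-1}(U_i)$. The upper deviation is at most $M$. Replacing $U_i$ by $1-U_i$ gives the same bound for the lower deviation.
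\end{proof}

Neither the exponent nor the leading factor can be improved, even for equal weights \citep{Massart}. The band also holds conditionally on random weights that are independent of the sample.

The second consequence concerns infinite sums. By \citet{Kallenberg}, a bridge on $[0,1]$ with exchangeable increments and no negative jumps is a mixture of processes
$$X(t)=\sqrt v\,\mathbb B(t)+\sum_{i\ge1}w_i\bigl(\ind\{U_i\le t\}-t\bigr),\qquad v,w_i\ge0,$$
where $\mathbb B$ is an independent standard Brownian bridge. The quadratic variation is $\sigma^2=v+\sum_iw_i^2<\infty$.

\begin{corollary}
If $\sigma>0$, then $\p(\sup_tX(t)>u)\le e^{-2u^2/\sigma^2}=\p(\sup_t\sigma\mathbb B(t)>u)$ for all $u>0$.
\end{corollary}

\begin{proof}
Keep the first $n$ jumps and replace $\sqrt v\,\mathbb B$ by $n$ further jumps of size $\sqrt{v/n}$. By Corollary~\ref{cor:band} and scaling, the truncated series converges uniformly in probability. By Donsker's theorem, the added part converges in law to $\sqrt v\,\mathbb B$. The suprema therefore converge in law. Apply Theorem~\ref{thm:main} and the portmanteau theorem.
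\end{proof}

\section{Conclusion}\label{sec:conclusion}

For every choice of nonnegative weights, Hoeffding's bound at a single point holds uniformly over the line. The usual confidence band therefore stays valid after weighting, with the effective sample size in place of $n$. The sign condition is needed: for $w=(1,-1)$ we have $M=1$ with probability $1/2$, which violates \eqref{eq:main} for $u$ just below one. The theorem does not cover weights that depend on the observations, or observations with different laws.

\appendix
\section{Proof of Proposition~\ref{prop:scalar}}\label{app}

All functions here have parameter $s$ and are evaluated at $L>0$ unless stated otherwise. Primes denote derivatives in $L$, and $f(y)=e^y-1-y$.

Since $p(L-\zeta)=pe^{-\zeta}/(q+pe^{-\zeta})$, the inequality $\Delta\le d$, for $d\ge0$, means that
$$pe^{-\zeta}(\zeta+1-\theta-d)\le p(1-\theta)+qd\qquad\text{for all }\zeta\ge0 .$$
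The left side is largest at $\zeta=\theta+d$. Equality at $d=\Delta$ shows that $\xi=\theta+\Delta$ is the root in $(0,L)$ of
\begin{equation}\label{eq:xi}
\theta=q\xi+p(1-e^{-\xi}),\qquad\text{or equivalently}\qquad\xi=sf(L-\xi).
\end{equation}

\subsection{Parts (a) and (b)}

For (a), put $x=L/2$ and $y=(L-\xi)/2$. By \eqref{eq:xi}, $x=(y+e^y\sinh y)/2$ and $\xi'=\tanh y$. We have
$$4\{x^2-(1+x)\sinh^2y\}=y^2+y\sinh2y-3\sinh^2y\ge0,$$
since all Taylor coefficients are nonnegative. Hence $(\xi')^2\le x^2/(1+x+x^2)$.

For $0\le t<1$, we have $e^t\le1+t+t^2$ and $\cosh^{-2}t\ge1-t^2$. Thus, for all $t\ge0$,
$$g(2t)^2=\frac1{(e^t\cosh t)^2}\ge\frac{1-t^2}{(1+t+t^2)^2}=\frac{\mathrm d}{\mathrm dt}\,\frac t{1+t+t^2}.$$
It follows that
$$\xi'\le\Bigl\{x\int_0^xg(2t)^2\d t\Bigr\}^{1/2}\le\frac14\int_0^L(N+g^2/N)\d z .$$
Integration in $L$ gives (a).

For (b), put $v=1-s$, $\beta=v^2\xi/s$ and $y=L-\xi$, where $L=G/v$. By \eqref{eq:xi}, $\beta=v^2f(y)$ and $y=(G+\beta)/v-\beta/v^2$. Implicit differentiation gives
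$$\{1+s(e^y-1)\}\frac{\mathrm d\beta}{\mathrm dv}=2ve^y(\sinh y-y)\ge0,$$
which proves (b).

\subsection{Part (c): an upper bound for $\Delta'$}

From now on $s\le1/2$. Define
$$\vartheta=-\log(1-\theta),\qquad B=\theta+\frac\vartheta\theta-1,\qquad A=sL+(1-s)B,\qquad U(s,L)=\frac A{(1-e^{-L})(1+A)} .$$
We also use $\varphi=1-L/(e^L-1)$ and $\rho=(L-1+e^{-L})/f$. Direct computation gives
\begin{equation}\label{eq:phi}
\theta=b\varphi,\qquad\varphi'=\frac\rho{1+\rho},\qquad\frac{\varphi b'}b=\frac g{1+\rho},\qquad(e^L-1)\frac{\theta'}\theta=e^L(g+\rho).
\end{equation}
Moreover,
\begin{equation}\label{eq:rho}
e^L\rho=L-1+L^2/f,\qquad\rho\ge\frac3{1+2e^L}.
\end{equation}
The inequality holds because $(2L-5)e^L+e^{-L}+4L+4$ has nonnegative Taylor coefficients.

\begin{lemma}\label{lem:U}
We have $\Delta'\le Ub\theta$, and $U$ is nondecreasing in $s\in(0,1/2]$ and in $L$.
\end{lemma}

\begin{proof}
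Put $x=1-e^{-\xi}$. By \eqref{eq:xi}, $\theta=x+q(\xi-x)$ and $\Delta=p(\xi-x)$. Differentiating the second identity gives $\Delta'=p(\theta-x)+px(\theta'+\Delta')$. With $\theta'=b-p\theta$, this becomes
$$\Delta'=p\theta-\frac{pgx}{1-px}=p\theta\,\frac{A_0}{1+A_0},\qquad A_0=sL+(1-s)\Bigl(\theta+\frac\xi x-1\Bigr),$$
because $\theta(1-px)/x=g(1+A_0)$. Since $x\le\theta$, we have $\xi/x\le\vartheta/\theta$ and $A_0\le A$. The identity $b=p(1-e^{-L})$ gives the first claim.

Let $\tau=\tanh(L/2)$. We have $\theta\le b\le\tau$ and $\vartheta'=(b-p\theta)/(1-\theta)\le b$. Hence
$$\vartheta\le2\log\cosh(L/2)=L-2\log(1+\tau).$$
The series $B=\frac32\theta+\sum_{j\ge2}\theta^j/(j+1)$ gives $B\le\vartheta+\theta/2\le3\vartheta/2$. Using the convexity of $\log\cosh$, together with $3\log\cosh1<4/3$ and $2\log(1+\tanh1)>1$, we obtain
\begin{equation}\label{eq:B}
B\le2L/3\quad(L\le2),\qquad\qquad B\le L-1+\tau\quad(L\ge2).
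\end{equation}
In particular $B\le L$. As $\theta$, and hence $B$, increases in $s$, so do $A$ and $U$.

Monotonicity in $L$ is equivalent to $A(1+A)\le(e^L-1)A'$. Put $m=e^L(g+\rho)-1$. The series for $B$ and \eqref{eq:phi} give $(e^L-1)B'\ge(1+m)B$. It therefore suffices to show that $A^2\le sf+(1-s)mB$. By the Cauchy--Schwarz inequality, this follows from
$$sL^2/f+(1-s)B/m\le1 .$$
Since $e^Lg\ge1+\tau$, equation \eqref{eq:rho} gives $m\ge\tau+\max(1,L-1)$. For $L\ge2$, both $L^2/f$ and $B/m$ are at most one. For $L\le2$, we have $m\ge1+L/3$ and $L^2/f\le2/(1+L/3)$. By \eqref{eq:B}, the left side is then at most $\{2s+2(1-s)L/3\}/(1+L/3)$. This is linear in $s$ and at most one at $s=0$ and $s=1/2$.
\end{proof}

\subsection{Part (c): the comparison}

Let $D(L)=\int_0^L(b\theta'+cb^2)\d z$ and $V(s,L)=D/(b\theta)$. By Lemma~\ref{lem:U}, part (c) follows by integration once we show that $U\le V$ on the stated range. Since $\theta=b\varphi$, integration by parts gives
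\begin{equation}\label{eq:V}
V=\frac12+\frac1{\varphi(L)}\int_0^L\frac{b(z)^2}{b(L)^2}\Bigl\{\frac{\varphi'(z)}2+c\Bigr\}\d z .
\end{equation}
For $z\le L$, the ratio $b(z)/b(L)$ increases in $s$. So $V$ increases in $s$ when $c$ is fixed.

For a constant $K\in[1/2,1]$, the identities \eqref{eq:phi} give
$$(D-Kb\theta)'=\frac{b^2g}{1+\rho}\Bigl\{\frac{(1-K+c)\rho+c}g-(2K-1)\Bigr\}.$$
By \eqref{eq:rho}, this derivative is nonnegative whenever
$$\Gamma(s,L):=(1-s+se^L)\Bigl\{\frac{3(1-K+c)}{1+2e^L}+c\Bigr\}\ge2K-1 .$$
Consequently, $U\le K\le V$ on a rectangle $(s_1,s_2]\times(L_-,L_+]$ if
\begin{equation}\label{eq:cell}
U(s_2,L_+)\le K,\qquad V(s_1,L_-)\ge K,\qquad\inf_{L\ge L_-}\Gamma(s_1,L)\ge2K-1 .
\end{equation}
The second condition is not needed when $L_-=0$. By \eqref{eq:V}, only the first is needed when $K=1/2$.

All three quantities are explicit. With $P_1=\int_0^Lg=\log(p/s)/(1-s)$ and $P_2=\int_0^Lg^2=(P_1-b)/(1-s)$,
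$$D=\theta-\tfrac12\{1-(1+sL)g^2-sP_2\}+c\,(L-2P_1+P_2).$$
As a function of $x=1+2e^L$, the quantity $\Gamma$ is convex, and its minimum over $x>0$ is
$$\Bigl\{\sqrt{3s(1-K+c)/2}+\sqrt{c(1-3s/2)}\Bigr\}^2 .$$
We use this lower bound when $L_-=0$. In the other rows of Table~\ref{tab:cells}, the minimizer has $x<11$ while $1+2e^{L_-}>20$, so the infimum is $\Gamma(s_1,L_-)$.

\begin{table}[ht]
\centering
\caption{Verification of \eqref{eq:cell}. Upper bounds are rounded up and lower bounds are rounded down.}
\label{tab:cells}
\begin{tabular}{ccccccc}
\toprule
$(s_1,s_2]$ & $c$ & $(L_-,L_+]$ & $U(s_2,L_+)\le$ & $K$ & $V(s_1,L_-)\ge$ & $\inf\Gamma\ge$\\
\midrule
$(0,0.12]$ & 0 & $(0,2.1]$ & 0.480 & 0.500 & -- & --\\
$(0.12,0.20]$ & 0.048 & $(0,2.4]$ & 0.601 & 0.610 & -- & 0.229\\
$(0.20,0.28]$ & 0.07 & $(0,2.5]$ & 0.652 & 0.660 & -- & 0.327\\
 & & $(2.5,2.9]$ & 0.682 & 0.685 & 0.691 & 0.373\\
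$(0.28,0.37]$ & 0.08 & $(0,2.6]$ & 0.689 & 0.690 & -- & 0.384\\
 & & $(2.6,3.2]$ & 0.723 & 0.730 & 0.733 & 0.527\\
 & & $(3.2,3.8]$ & 0.751 & 0.755 & 0.759 & 0.754\\
$(0.37,0.50]$ & 0.08 & $(0,2.3]$ & 0.704 & 0.705 & -- & 0.415\\
 & & $(2.3,3.1]$ & 0.741 & 0.745 & 0.746 & 0.552\\
 & & $(3.1,4]$ & 0.776 & 0.780 & 0.784 & 0.882\\
 & & $(4,5]$ & 0.809 & 0.830 & 0.836 & 1.800\\
 & & $(5,6.25]$ & 0.841 & 0.850 & 0.904 & 4.570\\
\bottomrule
\end{tabular}
\end{table}

Every row of Table~\ref{tab:cells} satisfies the conditions of \eqref{eq:cell} that it needs, and the rectangles cover the ranges of Table~\ref{tab:range}. This proves (c).\qed

\end{document}
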